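\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\bas}[1]{\langle #1\rangle}

\title{A short proof of the classification\\ of types of celestial surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubbes determined which degrees, embedding dimensions and numbers of circles
occur for real surfaces with at least two circles through a general point.
We give a short proof of his theorem, including the existence of every type.
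The Hodge index theorem, applied to the circles through one point, bounds the degree.
The eigenvalues of a pencil of symmetric $5\times5$ matrices count the circles
in the one case that remains. All examples can be checked by hand.
We use neither the classification of surfaces with two pencils of conics
nor that of real weak del Pezzo surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Villarceau observed in 1848 that four circles pass through each point of a ring torus.
In 1980 Blum exhibited surfaces with six circles through each point, and he
conjectured that no larger finite number is possible \cite{blum}.
Lubbes proved this in every dimension, as part of the classification
that we reprove here.

We identify the unit sphere $S^n\subset\R^{n+1}$ with the set of real points of the
complex \emph{M\"obius quadric}
\[
\Sp^n:=\{x\in\PP^{n+1}\mid Q(x)=0\},\qquad Q:=-x_0^2+x_1^2+\dots+x_{n+1}^2.
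\]
A \emph{surface in $\Sp^n$} is an irreducible projective surface $X\subset\Sp^n$
whose real points are Zariski dense. A \emph{general point} of $X$ is a real point
outside some proper Zariski closed subset. We identify a circle in $S^n$ with its
Zariski closure, so that the \emph{circles} are the smooth conics in $\Sp^n$ that are
invariant under complex conjugation and have a real point.

Following \cite{lub}, we say that $X$ is \emph{$\lambda$-circled} if a general point
lies on exactly $\lambda$ circles of~$X$, and \emph{celestial} if moreover
$2\le\lambda\le\infty$. A $\lambda$-circled surface of degree~$d$ that spans $\PP^{n+1}$
has \emph{type} $(\lambda,d,n)$. The spanning condition can always be met
by passing to the smallest subsphere that contains~$X$.
A surface of degree four in $\Sp^3$ is a \emph{Darboux cyclide}.

The type of a surface $Z\subset\R^N$ is that of its \emph{M\"obius model}, the Zariski
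closure of its image under the inverse stereographic projection
\begin{equation}\label{eq:stereo}
y\mapsto(|y|^2+1:2y:|y|^2-1).
\end{equation}
Circles in the model correspond to circles and lines in~$Z$.
Conversely, if we project $X$ stereographically from a point outside~$X$, then all its
circles remain circles. It is therefore enough to work in~$\Sp^n$.

\begin{theorem}[{Lubbes \cite[Theorem~1]{lub}}]\label{thm:main}
A celestial surface of type $(\lambda,d,n)$ exists if and only if
this triple occurs in a row of the following table.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\lambda & d & n\\\hline
2 & 8 & 3,4,5,6,7\\
2,3 & 6 & 4,5\\
2,3,4,5,6 & 4 & 3\\
\infty & 4 & 4\\
\infty & 2 & 2
\end{array}
\]
\end{theorem}

As in \cite{lub}, this settles Blum's conjecture and a question of Pottmann, Shi and
Skopenkov~\cite{pss}.

\begin{corollary}\label{cor:main}
Let $X\subset\Sp^n$ be $\lambda$-circled. Then $\lambda\le6$ or $\lambda=\infty$.
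If $n=3$ and $\lambda\ge3$, then $X$ is a sphere or a Darboux cyclide.
\end{corollary}

The proof in \cite{lub} starts from Schicho's classification of surfaces with two
pencils of conics \cite{sch}. It then uses the divisor classes of weak del Pezzo surfaces
and the classification of real structures by subsystems of the root system~$D_5$.
Most examples of degree six and eight come from a randomized computer search.
Frischauf, Lubbes and Schr\"ocker recently gave a short proof of the restrictions for
$n=3$, which also depends on Schicho's classification \cite{fls}.
Surfaces with a circle through any two points are classified by Koll\'ar~\cite{kol}.

We replace Schicho's classification by the inequality
\[
d\le\frac{4m}{m-1}
\]
for a surface with at least $m\ge2$ circles through a general point
(\S\ref{sec:model}). We replace the computer search by a table of parametrizations
(\S\ref{sec:examples}), and the root systems by the intermediate value theorem
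(\S\ref{sec:cyclides}). Besides textbook facts on algebraic surfaces and semialgebraic
sets, we need only two nineteenth century results, stated below as
Theorems~\ref{thm:min} and~\ref{thm:klein}.
The further results of \cite{lub}, on smooth models, N\'eron--Severi lattices and hexagonal webs,
are neither used nor reproved.

Several ideas are borrowed. The parity arguments of Lemma~\ref{lem:even} and
Proposition~\ref{prp:sextic} are due to Lubbes \cite[\S2 and \S4]{lub}.
The use of two pencils of conics as coordinates appears in \cite{sch}.
The relation between circles on a cyclide and cones in a pencil of quadrics is classical
\cite{cool}, and the bound six for cyclides is known from \cite[Remark~8]{pss}
(see also \cite{tak}). Bounding a degree by the Hodge index theorem and following the
signature along a pencil are standard techniques.
The origins of the examples are given in \S\ref{sec:examples}.

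\section{Circles on a smooth model}\label{sec:model}

In this section we bound the degree and the embedding dimension.
Throughout, $X\subset\Sp^n$ is a surface of degree~$d$ that spans $\PP^{n+1}$.

The real hyperplanes close to $x_0=0$ do not meet $S^n$, and they are Zariski dense
among all complex hyperplanes. Hence \emph{a general hyperplane may be chosen real and
disjoint from~$S^n$}.

\begin{lemma}\label{lem:even}
The degree $d$ is even.
\end{lemma}

\begin{proof}
Two general hyperplanes, chosen as above, cut $X$ in $d$ distinct points.
Complex conjugation permutes these points and fixes none of them.
\end{proof}

Let $\varphi\colon Y\to X$ be a resolution of singularities over~$\CC$ that is an
isomorphism over the smooth locus. Let $H$ be the pullback of the hyperplane class, so that
$H^2=d$. The Hodge index theorem \cite[V.1.9]{har} states that the intersection form on
numerical classes has signature $(1,\rho-1)$, where $\rho$ is its rank.
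In particular, $d\,D^2\le(H\cdot D)^2$ for every divisor~$D$.

\begin{proposition}\label{prp:hodge}
Let $m\ge2$ be an integer, and suppose that the real points that lie on at least $m$ circles
of $X$ are Zariski dense.
\begin{itemize}
\item[\bf a)] We have $d\le 4m/(m-1)$.
\item[\bf b)] If $d=6$, then a general hyperplane section of $X$ has geometric genus one.
\end{itemize}
\end{proposition}

\begin{proof}
a) Distinct irreducible curves on $Y$ intersect nonnegatively. Thus an irreducible curve with
negative self-intersection is determined by its class in $H^2(Y,\mathbb Z)$, and there are only
countably many such curves.

The set of points in the hypothesis is semialgebraic by the Tarski--Seidenberg theorem.
It is Zariski dense, so it has dimension two \cite[\S2.2 and \S2.8]{bcr} and contains a disc.
By Baire's theorem it is not covered by countably many algebraic curves.
It therefore contains a smooth point $p$ of $X$ that lies on the image of no
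curve with negative self-intersection.

Let $C_1,\dots,C_m\subset Y$ be the strict transforms of $m$ circles through~$p$.
Each maps birationally onto a smooth conic and is thus isomorphic to~$\PP^1$.
They all pass through $\varphi^{-1}(p)$, so that
\[
H\cdot C_i=2,\qquad C_i^2\ge0,\qquad C_i\cdot C_j\ge1\quad(i\ne j).
\]
For $D=C_1+\dots+C_m$ we obtain $d\,m(m-1)\le d\,D^2\le(2m)^2$.

b) Put $A:=C_1$ and $B:=C_2$. The inequality $6(A+B)^2\le16$ forces
\[
A^2=B^2=0,\qquad A\cdot B=1.
\]
The Albanese map of $Y$ contracts the rational curves $A$ and~$B$.
The pullback $L$ of an ample class under this map thus satisfies $L^2\ge0$ and $L\cdot(A+B)=0$.
As $(A+B)^2>0$, the index theorem shows that $L$ is numerically trivial.
So the Albanese map is constant and $H^1(Y,\cO_Y)=0$. The exact sequence
\[
0\to\cO_Y\to\cO_Y(A)\to\cO_A\to0
\]
now shows that $|A|$ is a pencil without base points, and the same holds for~$|B|$.

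The two pencils define a morphism $Y\to\PP^1\times\PP^1$ of degree $A\cdot B=1$, which is
therefore a composition of blowups. Let $E_i$ be the total transforms of the exceptional
curves. Since $H\cdot A=H\cdot B=2$, the class $H$ and the canonical class $K$ are
\[
H=2A+2B-\sum k_iE_i,\qquad K=-2A-2B+\sum E_i,
\]
where $k_i=H\cdot E_i\ge0$. From $6=H^2=8-\sum k_i^2$ we get $k_i\in\{0,1\}$, and hence
\[
H\cdot(H+K)=\sum k_i(1-k_i)=0.
\]
By Bertini's theorem, a general hyperplane section is birational to a smooth irreducible
member of~$|H|$. This member has genus one by the adjunction formula.
\end{proof}

\begin{theoremext}[{del Pezzo; see \cite{eh}}]\label{thm:min}
An irreducible complex surface that spans $\PP^{n+1}$ has degree at least~$n$.
If equality holds, then it is a rational normal scroll, possibly a cone,
or the Veronese surface in~$\PP^5$.
\end{theoremext}

\begin{lemma}\label{lem:dim}
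If $n\ge3$, then either $n\le d-1$ or $X$ is a Veronese surface in~$\PP^5$.
In the latter case $X$ has type $(\infty,4,4)$.
\end{lemma}

\begin{proof}
The lines on a rational normal scroll of degree at least three are its rulings and at most
one directrix. If $X$ were such a scroll, then the line through a general real point
would be unique, hence real. But $S^n$ contains no line.
The first assertion thus follows from Theorem~\ref{thm:min}.

The conics on a Veronese surface are the images of the lines of~$\PP^2$, so two distinct points
lie on exactly one conic. If both points are real, then this conic is invariant under
conjugation and is a circle. Thus the circles through any real point cover all real points
of~$X$, and there are infinitely many of them.
\end{proof}

\section{Examples of celestial surfaces}\label{sec:examples}

In this section we realize all types except those of Darboux cyclides.

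Let $z=z_1+iz_2$ and $w=w_1+iw_2$ run over the unit circle in $\CC=\R^2$, and let $t$ run
over~$\R$. We put
\[
h:=(z_1+w_1,\,z_2,\,w_2),\qquad W:=\bas{1,\,z_1+w_1,\,z_2,\,w_2,\,z_1w_1},
\]
and note that $|h|^2=2+2z_1w_1$. Each row of Table~\ref{tab:examples} gives a map $f$ to a
Euclidean space, together with the complex vector space $V$ spanned by $1$, $|f|^2$ and the
real coordinates of~$f$.

\begin{table}[ht]
\caption{See Proposition~\ref{prp:examples}.}\label{tab:examples}
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c@{\qquad}l@{\qquad}l}
\text{type} & f & V\\\hline
(2,8,3) & h & W\\
(2,8,4) & (h,\,z) & W+\bas{z_1}\\
(2,8,5) & (h,\,zw) & W+\bas{z_2w_2,\ z_1w_2+z_2w_1}\\
(2,8,6) & (h,\,z,\,zw) & W+\bas{z_1,\ z_2w_2,\ z_1w_2+z_2w_1}\\
(2,8,7) & (h,\,z,\,zw,\,z\bar w) & W+\bas{z_1,\ z_2w_2,\ z_1w_2,\ z_2w_1}\\\hline
(3,6,4) & (z,\,z+w) & \bas{1,\ z^{\pm1},\ w^{\pm1},\ z/w+w/z}\\
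(3,6,5) & (z,\,w,\,z\bar w) & \bas{1,\ z^{\pm1},\ w^{\pm1},\ z/w,\ w/z}\\\hline
(2,6,4) & (z,\,tz) & \bas{1,\ z^{\pm1},\ tz^{\pm1},\ t^2}\\
(2,6,5) & (z,\,tz,\,t) & \bas{1,\ z^{\pm1},\ tz^{\pm1},\ t^2,\ t}
\end{array}
\]
\end{table}

The image of $h$ is a sum of two circles, a construction due to Pottmann
(see \cite[Example~3.9]{ns}). The exponents in the last four rows span the lattice polygons of
the toric sextics in \cite[\S2]{lub2}. Other explicit surfaces of types $(2,8,7)$ and $(2,6,4)$,
the latter due to Skopenkov, appear in \cite[\S3]{lub}.
The matrix model of the Veronese surface used below is described in~\cite{kol}.

\begin{proposition}\label{prp:examples}
The image of each map in Table~\ref{tab:examples} has the stated type.
The types $(\infty,4,4)$ and $(\infty,2,2)$ occur as well.
\end{proposition}

\begin{proof}
By \eqref{eq:stereo}, the M\"obius model $X$ is parametrized by~$V$, so $n=\dim V-2$ is as stated.
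Substitute $\bar z=1/z$ and $\bar w=1/w$, and multiply $V$ by $zw$ in the first seven rows and
by $z$ in the last two. This turns $V$ into a linear series of bidegree $(2,2)$ on
$\PP^1\times\PP^1$, with affine coordinates $(z,w)$ or $(z,t)$.

The resulting map to $X$ is birational, because the parameters are rational functions of the
coordinates of~$f$. This is clear in the last four rows, and in the others it follows from
\[
z_1-w_1=(w_2^2-z_2^2)/(z_1+w_1).
\]
In particular, a general point of $X$ comes from a point in the image of~$f$.
We call a base point \emph{simple} if the series generates its maximal ideal.
If there are exactly $r$ base points and all are simple, then $d=8-r$.

\emph{The first five rows.} The series contains
\[
zw,\qquad (z^2-1)w,\qquad z(w^2-1),\qquad (z^2+1)(w^2+1).
\]
The first member vanishes only if $z$ or $w$ lies in $\{0,\infty\}$.
By symmetry, let $z\in\{0,\infty\}$. Then the second member vanishes only for
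$w\in\{0,\infty\}$ and the fourth only for $w=\pm i$.
So there are no base points and $d=8$.
If we fix one of $z$ and $w$, then $f$ is a similarity in the other and traces a circle.
This gives two circles through a general point.
There is no third, by Proposition~\ref{prp:hodge}a with $m=3$.

\emph{The next two rows.} The members $z$, $zw^2$, $w$ and $z^2w$ confine the base points to
$\{0,\infty\}^2$, and $z^2+w^2$ leaves only $(0,0)$ and $(\infty,\infty)$.
The point $(0,0)$ is a base point, and it is simple since the series contains $z$ and~$w$.
The same holds for $(\infty,\infty)$ by the symmetry $(z,w)\mapsto(1/z,1/w)$. Thus $d=6$.
The curves on which $z$, $w$ or $z/w$ is constant are circles.
There is no fourth circle through a general point, by Proposition~\ref{prp:hodge}a with $m=4$.

\emph{The last two rows.} The members $1$ and $z^2$ force $t=\infty$ at a base point, and then
$t^2z$ forces $z\in\{0,\infty\}$. The point $(0,\infty)$ is a base point. It is simple,
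since the members $t$ and $t^2z$ have local equations $1/t$ and $z$ there.
The same holds for $(\infty,\infty)$ by the symmetry $z\mapsto1/z$. Thus $d=6$.

The image $Z$ of $f$ is a real algebraic set that contains the lines $z=\text{const}$ and the
circles $t=\text{const}$. Let $C\subset Z$ be a line or circle on which $z$ is not constant.
The linear projection $z$ sends $C$ into the unit circle, which contains no segment.
So $C$ is a circle and $z$ is an affine coordinate on its plane.
Hence $tz=\alpha z+\beta+\gamma\bar z$ on $C$ for some $\alpha,\beta,\gamma\in\CC$.
As $t=\alpha+\beta z^{-1}+\gamma z^{-2}$ is real on the unit circle, we have $\beta=\gamma=0$,
and $t$ is constant on~$C$. Therefore $\lambda=2$.

Finally, let $f(v):=vv^\top\in\R^{3\times3}$ for unit vectors $v\in\R^3$.
Here $|f|^2=|v|^2=1$, so $V$ is the space of quadratic forms in~$v$.
The M\"obius model is a Veronese surface, which has type $(\infty,4,4)$ by Lemma~\ref{lem:dim}.
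The sphere $\Sp^2$ has type $(\infty,2,2)$.
\end{proof}

\section{Impossible sextics}\label{sec:sextic}

In this section we rule out the case $(d,n)=(6,3)$.

\begin{theoremext}[{Klein; see \cite[Exercise~II.6.5(d)]{har}}]\label{thm:klein}
An irreducible complex surface in a smooth quadric in $\PP^4$ is the complete intersection,
with multiplicity one, of this quadric and a hypersurface.
\end{theoremext}

\begin{proposition}\label{prp:sextic}
No celestial surface $X\subset\Sp^3$ has degree six.
\end{proposition}

\begin{proof}
Suppose that $X$ has degree six. Let $\Gamma$ be its section by a general real hyperplane
that is disjoint from~$S^3$. By Bertini's theorem and Theorem~\ref{thm:klein}, the curve
$\Gamma$ is an integral complete intersection of a quadric and a cubic in~$\PP^3$.
So its arithmetic genus is four. Its geometric genus is one by Proposition~\ref{prp:hodge}b.
The difference is the sum of the delta invariants of the singular points
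\cite[Exercise~IV.1.8]{har}, so this sum is three.
On the other hand, $\Gamma$ has no real points, and conjugate points have equal delta
invariants. Hence the sum is even, which is a contradiction.
\end{proof}

\section{Darboux cyclides}\label{sec:cyclides}

In this section we count the circles on a Darboux cyclide $X\subset\Sp^3$.
The argument does not depend on the singularities of~$X$.

By Theorem~\ref{thm:klein}, the ideal of $X$ is generated by $Q$ and a second quadratic
form~$F$. This ideal is invariant under conjugation, so we may take $F$ real.
Every form $F_t:=F-tQ$ has rank at least three, since $X$ is irreducible and lies in no hyperplane.
For $t\in\R$, let
\[
\mu_1(t)\le\dots\le\mu_5(t)
\]
be the eigenvalues of the symmetric matrix of~$F_t$. They depend continuously on~$t$.
We put $T:=\{t\in\R\mid\mu_3(t)=0\}$.

\begin{proposition}\label{prp:count}
The set $T$ has at most three elements, and $X$ is $\lambda$-circled with
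\[
\lambda=\sum_{t\in T}(\rk F_t-2)\le6.
\]
\end{proposition}

\begin{proof}
The polynomial $\det F_t$ has degree five, and its order of vanishing at $t$ is at least the
corank of~$F_t$. So there are at most five pairs $(j,t)$ with $\mu_j(t)=0$.
The form $F_t$ has four positive eigenvalues for $t\ll0$ and four negative eigenvalues for
$t\gg0$. Hence $\mu_2$ and $\mu_4$ both change sign, and they account for at least two of the pairs.
It follows that $|T|\le3$. Since $\rk F_t\le4$ for $t\in T$, the sum is at most six.

Let $P$ be the plane of a circle in~$X$. On $P$, the form $F$ vanishes along the conic $Q=0$.
So $P$ lies in the quadric $F_t=0$ for a unique real~$t$.
A form on $\R^5$ that vanishes on a three-dimensional subspace has at most two positive and
at most two negative eigenvalues. Therefore $t\in T$.

Conversely, let $t\in T$. In suitable real coordinates, $\pm F_t$ is $y_1y_2-y_3y_4$ or
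$y_1y_2-y_3^2$. The quadric $F_t=0$ is then a cone over a doubly ruled quadric with a point as
vertex, or a cone over a conic with a line as vertex.
In both cases, a real point of the cone outside the vertex lies on exactly $\rk F_t-2$ real
planes of the cone, and these planes contain the vertex.
Fix a real point $v$ of the vertex. A general point $p\in X$ lies neither on the vertex nor on
the polar hyperplane of $v$ with respect to~$Q$. Thus $v$ is not in the tangent hyperplane of
$\Sp^3$ at~$p$. It follows that each of the planes through $p$ meets $S^3$ in a circle,
and this circle lies in~$X$.
\end{proof}

\begin{proposition}\label{prp:cyclides}
The type $(\lambda,4,3)$ occurs for $2\le\lambda\le6$.
\end{proposition}

\begin{proof}
Take $F=c_1x_1^2+\dots+c_4x_4^2$ with coefficients from the following table.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
(c_1,c_2,c_3,c_4) & t\in T & \rk F_t & \lambda\\\hline
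(-2,-1,1,2) & -1,0,1 & 4,4,4 & 6\\
(-1,-1,1,2) & -1,0,1 & 3,4,4 & 5\\
(-1,-1,1,1) & -1,0,1 & 3,4,3 & 4\\
(-1,0,1,2) & 0,1 & 3,4 & 3\\
(-1,0,1,1) & 0,1 & 3,3 & 2
\end{array}
\]
The matrix of $F_t$ is diagonal with entries $t,c_1-t,\dots,c_4-t$.
For each $t\in\CC$ at most two entries vanish, so no $F_t$ is a product of linear forms.
The divisor $F=0$ on $\Sp^3$ is therefore not a sum of two hyperplane sections, and by
Theorem~\ref{thm:klein} it is reduced and irreducible.
Since $F$ changes sign on~$S^3$, its real points form a two-dimensional set and are Zariski dense.
So this divisor is a Darboux cyclide.

The set $T$ consists of those $t$ for which the median of the five diagonal entries is zero.
This gives the two middle columns, and Proposition~\ref{prp:count} gives the last.
\end{proof}

\section{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every listed type occurs by Propositions~\ref{prp:examples} and~\ref{prp:cyclides}.

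Conversely, let $X$ be a celestial surface of type $(\lambda,d,n)$.
If $n=2$, then $X=\Sp^2$ has type $(\infty,2,2)$.
Otherwise, by Lemma~\ref{lem:dim}, either $X$ has type $(\infty,4,4)$ or $3\le n\le d-1$.
In the latter case $d\in\{4,6,8\}$, by Lemma~\ref{lem:even} and Proposition~\ref{prp:hodge}a with $m=2$.
\begin{itemize}
\item If $d=8$, then $3\le n\le7$, and $\lambda=2$ by Proposition~\ref{prp:hodge}a with $m=3$.
\item If $d=6$, then $n\in\{4,5\}$ by Proposition~\ref{prp:sextic}, and $\lambda\le3$ by
Proposition~\ref{prp:hodge}a with $m=4$.
\item If $d=4$, then $n=3$, and $\lambda\le6$ by Proposition~\ref{prp:count}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume that $\lambda\ge2$. Pass to the smallest subsphere that contains~$X$ and
read both assertions off the table in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
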